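\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fI}{{\mathfrak I}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\tal}{{\widetilde{\alpha}}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\vep}{\varepsilon}
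\newcommand{\sq}{\phantom{1}\hfill$\square$\medskip}

\begin{document}

\title[Extremal PBW-degrees and a rank-one operator]
{Extremal PBW-degrees, {\em E\,}-polynomials\\ and a rank-one operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cherednik and Feigin proved for the classical Lie algebras and $G_2$,
and conjectured in general, that the PBW-degrees of the extremal
vectors in irreducible modules are the $q$-degrees of the extremal
coefficients of antidominant nonsymmetric Macdonald polynomials at
$t=\infty$. We give a short proof for all reduced root systems at
once: the two generating functions are eigenvectors, with nonzero
eigenvalue, of the same operator of rank one. It uses only the
definition of the polynomials, the PBW theorem and representations of
$\mathfrak{sl}_2$, and it carries over to the twisted setting.
The additivity of the degrees and the explicit formulas for the
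classical root systems and $G_2$ are derived afterwards.
\end{abstract}

\maketitle

{\small
\centerline{{\bf MSC} (2020): 17B10, 17B67, 20C08, 33D52}
}

\tableofcontents

\section{\sc Introduction}
This paper contains an elementary proof of the extremal
{\em PBW-$E^\dag$ correspondence\,} of Cherednik and Feigin \cite{CF}.
Let $\la$ be a dominant weight of a simple Lie algebra and $w$ an
element of the Weyl group. The correspondence says that the
coefficient of $X_{-w(\la)}$ in the nonsymmetric Macdonald polynomial
$E_{-\la}(X;q,t)$ tends to $q^{-d(\la,w)}$ as $t\to\infty$, where
$d(\la,w)$ is the PBW-degree of the vector of weight $w(\la)$ in the
irreducible module $V_\la$.

The proof rests on two observations. First, the $Y$-operator defining
$E_{-\la}$, taken modulo the non-extremal monomials, acquires rank one
at $t=\infty$. Second, the generating function of the degrees
$d(\la,w)$ is an eigenvector of this limit. Indeed, the Rees module of
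the PBW-filtration is a Demazure module in $V_\la[z,z^{-1}]$, and a
translation only multiplies this module by a power of $z$. An operator
of rank one has at most one eigenline with nonzero eigenvalue, and the
correspondence follows (Theorem \ref{MAIN}).

No degree has to be calculated for this, and all root systems are
treated alike. The formulas for the degrees, which are also part of
the main theorem of \cite{CF}, are deduced in Section \ref{SEC:FORM}
in both the untwisted and twisted settings. One case of the printed
formulas needs a correction; see Section \ref{SEC:CLASS}.

\subsection{\bf The original proof}
The correspondence is the extremal part of a conjecture of Cherednik
and Orr \cite{CO}. It was established for the classical types and
$G_2$ in Theorem 6.1 and Proposition 6.2 of \cite{CF}; we follow the
numbering of the arXiv version of June 2013. There the two degrees are
shown separately to be additive in $\la$, and are then compared for
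the fundamental weights, type by type. The PBW-degrees for the longest
element $w=w_0$ were found for all types in \cite{BBDF}. Some cases of
the full conjecture were proved in \cite{FM1,FM2}.

\subsection{\bf Weyl modules and Demazure modules}
Orr and Shimozono \cite{OS} expressed the limit $t\to\infty$ through
paths in the quantum Bruhat graph. Their formula was used to interpret
this limit as a character, in terms of level-zero Demazure modules
in \cite{NNS} and of generalized Weyl modules in \cite{FM2};
see \cite{FM3} for twisted current algebras.

Recently Louren\c{c}o, Richarz, Viehmann and Wedhorn
\cite[Appendix B]{LRVW} studied the filtration of an irreducible
module induced by the grading of the Iwahori algebra, twisted or not,
with any extremal vector as the generator. They compare the degrees of
the extremal vectors with those for the Feigin--Makedonskyi filtration
of Weyl modules. The PBW-filtration is a special case, so this
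comparison and the character formula of \cite{FM2} provide a route
to the correspondence in all types. We therefore claim no priority for
the statement, for the use of the Iwahori algebra, or for the twisted
filtration. Our contribution is a proof that needs no Weyl modules,
no character formulas for them, and no quantum Bruhat graph.

Two ideas in this proof have earlier sources. Kato
\cite[Theorem A]{Kat} proved a Demazure character formula for global
Weyl modules using the geometry of semi-infinite Schubert varieties.
He derived from it difference equations that characterize the
characters, and related these to the limit $t\to\infty$. Our equation
(\ref{eigen}) is the extremal analogue of his. For extremal weights,
the character formula reduces to Lemma \ref{STEP}, which is proved by
the classical $\msl_2$-argument connecting inclusions of Demazure
modules with the Bruhat order; see \cite{BGG}, and \cite{NS} for level
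zero. No result of the papers discussed above is used below.

\section{\sc Roots and translations}
\subsection{\bf The two settings}
Fix a reduced irreducible root system $R\subset\R^n$ with positive
roots $R_+$, simple roots $\al_1,\ldots,\al_n$, fundamental weights
$\om_i$ and Weyl group $W$. We write $P$ for the weight lattice, $P_+$
for the dominant weights and $Q_+$ for the sums of positive roots.
Short roots have $(\al,\al)=2$, and $\al^\vee=2\al/(\al,\al)$.

In the {\em untwisted setting}, let $r_\al=1$ and let $\theta$ be the
highest root. In the {\em twisted setting}, let $r_\al=(\al,\al)/2$
and let $\theta$ be the highest short root. In both,
$$
\tR=\{[\al,k]\,:\,\al\in R,\ k\in r_\al\Z\}\subset\R^n\times\R,
\qquad \al_0=[-\theta,1].
$$
A root $[\al,k]$ is positive if $k>0$, or if $k=0$ and $\al\in R_+$.
A vector $c\in\R^n$ is regarded as $[c,0]$. Inner products and
lengths of vectors ignore the last coordinate. The reflection in
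$\tal=[\al,k]$ and the translation by $a\in\R^n$ are
$$
s_\tal(\xi)=\xi-(\xi,\al^\vee)\,\tal,\qquad
a([c,j])=[c,\,j-(a,c)].
$$
The affine Weyl group $\tW$ is generated by $s_i=s_{\al_i}$,
$0\le i\le n$. It contains the translations
$r_\al\al^\vee=s_\al s_{[\al,r_\al]}$.

\subsection{\bf A regular translation}
From now on,
$$
a=\sum_{\al\in R_+}r_\al\al^\vee\in\tW.
$$
This is the sum of the positive coroots or of the positive roots, so
$(a,\al)>0$ for $\al\in R_+$. Given a reduced decomposition
$a=s_{i_l}\cdots s_{i_1}$, the roots
$$
\al^p=s_{i_1}\cdots s_{i_{p-1}}(\al_{i_p}),\qquad 1\le p\le l,
$$
are exactly the positive roots that $a$ makes negative.

\begin{lemma}\label{TRANS}
(i) The nonaffine component of every $\al^p$ is in $R_+$.

(ii) For every $1\le j\le n$, some reduced decomposition of $a$
has $i_1=j$.
\end{lemma}
{\it Proof.}
If $\al<0$, then $a$ increases the last coordinate of $[\al,k]$,
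which gives (i). The root $a(\al_j)=[\al_j,-(a,\al_j)]$ is negative,
which gives (ii).
\sq

\section{\sc The operator of rank one}\label{SEC:RANK}
Fix $\la\in P_+$. The elements of the $\tW$-stable set
$$
\Xi=\{[\mu,k]\,:\,\mu\in W(\la),\ k\in\Z\}
$$
will be called {\em extremal}. This section applies to both settings.

\subsection{\bf Macdonald polynomials}
Let $X_c$, $c\in P$, be the standard basis of the group algebra of $P$
over $\Q(q,t^{1/2})$. Put $X_{[c,k]}=q^kX_c$ and let $u\in\tW$ act by
$X_\xi\mapsto X_{u(\xi)}$. The Demazure--Lusztig operators
$$
T_i=t^{1/2}s_i+(t^{1/2}-t^{-1/2})(X_{\al_i}-1)^{-1}(s_i-1),
\qquad 0\le i\le n,
$$
satisfy the braid relations. Hence $Y_a=T_{i_l}\cdots T_{i_1}$ is the
same for all reduced decompositions of $a$.

The nonsymmetric Macdonald polynomials are the monic triangular
eigenfunctions of the $Y$-operators; see \cite[Section 3.3]{Ch} and
\cite[Section 5.2]{Ma}. Our conventions are those of
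\cite[Section 7.1]{CF}. We need only the following part of the
definition. The coefficients of $E_{-\la}$ are in $\Q(q,t)$, and that
of $X_{-\la}$ is $1$. If $X_{-c}$ occurs in $E_{-\la}$, then
$c\in W(\la)$ or $|c|<|\la|$. Finally,
\begin{equation}\label{Yeq}
Y_a(E_{-\la})=q^{(a,\la)}\,t^{l/2}\,E_{-\la}.
\end{equation}

\subsection{\bf Passing to the extremal part}
To work with dominant weights, we apply the involution
$\ast:X_\xi\mapsto X_{-\xi}$, which inverts $q$ and fixes $t$.
It conjugates $t^{-1/2}T_i$ to
$$
s_i+(1-t^{-1})\,\partial_i,\qquad
\partial_i=(X_{-\al_i}-1)^{-1}(s_i-1).
$$
With $m=(\xi,\al_i^\vee)$, one has
$$
\partial_i(X_\xi)=\sum_{j=0}^{m-1}X_{\xi-j\al_i}\ \ (m\ge0),\qquad
\partial_i(X_\xi)=-\sum_{j=1}^{-m}X_{\xi+j\al_i}\ \ (m<0).
$$
The points strictly between $\xi$ and $s_i(\xi)$ are shorter than
$\xi$. So this operator acts on the span of the $X_c$ with
$c\in W(\la)$ or $|c|<|\la|$, modulo the span of those with
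$|c|<|\la|$. In the quotient it sends $X_\xi$, $\xi\in\Xi$, to
$$
X_{s_i(\xi)}+(1-t^{-1})X_\xi,\qquad X_\xi,\qquad t^{-1}X_{s_i(\xi)}
$$
for $m>0$, $m=0$, $m<0$ respectively. Its value at $t=\infty$ is
\begin{equation}\label{Tdef}
\TT_i(X_\xi)=
\begin{cases}
X_\xi+X_{s_i(\xi)} & \text{if }(\xi,\al_i)>0,\\
X_\xi & \text{if }(\xi,\al_i)=0,\\
0 & \text{if }(\xi,\al_i)<0.
\end{cases}
\end{equation}
Up to $\ast$, these are the operators $\TT_i^\natural$ of
\cite[Section 3.1]{CF}. We let them act on the sums
$\Psi=\sum_{\mu\in W(\la)}\Psi_\mu X_\mu$ with
$\Psi_\mu\in\Q((q))$. The product $\TT_a=\TT_{i_l}\cdots\TT_{i_1}$
comes from $t^{-l/2}Y_a$, so it too is the same for all reduced
decompositions.

\subsection{\bf The eigenvector}
\begin{lemma}\label{RANK}
One has $\TT_a(X_\mu)=0$ for $\mu\in W(\la)$, $\mu\ne\la$.
Consequently every solution of
\begin{equation}\label{eigen}
\TT_a(\Psi)=q^{-(a,\la)}\,\Psi
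\end{equation}
has the form $\Psi=\Psi_\la\,q^{(a,\la)}\,\TT_a(X_\la)$.
\end{lemma}
{\it Proof.}
Since $\mu$ is not dominant, $(\mu,\al_j)<0$ for some $1\le j\le n$.
Then $\TT_j(X_\mu)=0$, and we can take $i_1=j$ by
Lemma \ref{TRANS}(ii).
\sq

\begin{proposition}\label{DAG}
The sum of the terms of $E_{-\la}$ with exponents in $W(-\la)$ has a
limit $\E^\dag_{-\la}$ as $t\to\infty$, and
$$
(\E^\dag_{-\la})^\ast=q^{(a,\la)}\,\TT_a(X_\la).
$$
\end{proposition}
{\it Proof.}
Let $\Phi=\sum_\mu\Phi_\mu X_\mu$ be the image of $E_{-\la}^\ast$ in
the quotient above; thus $\Phi_\la=1$. Choose $k\ge0$ such that
$\Psi=\lim_{t\to\infty}t^{-k}\Phi$ exists and is nonzero. By
(\ref{Yeq}), $\Psi$ solves (\ref{eigen}). Lemma \ref{RANK} shows that
$\Psi_\la\ne0$. Hence $k=0$ and $\Psi_\la=1$, and the same lemma
gives the formula.
\sq

{\em Comment.} Theorem 3.1 of \cite{CF} introduces $\E^\dag_{-\la}$
by an operator formula, and we check that it is the same polynomial.
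The proofs above apply equally to the translation $\varrho=a/2$ in the
extended affine Weyl group, where an element $\pi$ of length zero acts
by $X_\xi\mapsto X_{\pi(\xi)}$. The lengths add in
$\varrho=(\varrho w_0)\,w_0$, so
$$
(\E^\dag_{-\la})^\ast=
q^{(\varrho,\la)}\,\TT_{\varrho w_0}\bigl(\TT_{w_0}(X_\la)\bigr).
$$
Any $\TT_j$ with $j>0$ can be the leftmost factor of $\TT_{w_0}$.
Its image is $s_j$-invariant, and it does not change the coefficient
of $X_\la$. Thus $\TT_{w_0}(X_\la)=\sum_{\mu\in W(\la)}X_\mu$, and
applying $\ast$ gives the formula of \cite{CF}.

\section{\sc The PBW-filtration and loop modules}
The setting is untwisted until Section \ref{SEC:TW}.

\subsection{\bf The Rees module}
Let $\fg=\fn^-\oplus\fb$ be the complex simple Lie algebra with root
system $R$, Borel subalgebra $\fb$ and Cartan subalgebra
$\fh\subset\fb$. Let $V=V_\la$ be its irreducible module with highest
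vector $v_\la$. The {\em PBW-filtration\,} consists of the spaces
$$
F_k=\operatorname{span}\{x_1\cdots x_s\,v_\la\,:\,
x_j\in\fn^-,\ 0\le s\le k\},
$$
and $d(\la,w)$ is the least $k$ for which $F_k$ contains the line of
weight $w(\la)$. We abbreviate $d_\mu=d(\la,w)$ for $\mu=w(\la)$.

The loop algebra $\fg[z,z^{-1}]$ acts on $L=V[z,z^{-1}]$ and commutes
with multiplication by $z$. If $v$ has weight $\mu$, then $vz^k$ is
given the weight $[\mu,k]$, and similarly in the loop algebra. Let
$\fI=\fb\oplus z\fg[z]$ be the Iwahori subalgebra. We use two
standard facts.

\begin{itemize}
\item[(a)] For $\tal\in\tR$, the root vectors of weights $\pm\tal$
generate a copy of $\msl_2$, which acts locally finitely on $L$.
The positive root vectors lie in $\fI$. If $f_i$ is the root vector
of weight $-\al_i$, $0\le i\le n$, then $\fp_i=\fI\oplus\CC f_i$ is a
Lie subalgebra.
\item[(b)] No weight of $L$ is longer than $\la$. For $\xi\in\Xi$,
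the space of weight $\xi$ is a line $\CC v_\xi$.
\end{itemize}
They have the following consequence.
\begin{itemize}
\item[(c)] If $\xi\in\Xi$ and $(\xi,\tal)\ge0$, then $\xi+k\tal$ is
too long to be a weight of $L$ for $k>0$. So $v_\xi$ and
$v_{s_\tal(\xi)}$ are the highest and lowest vectors of an irreducible
module over the $\msl_2$ attached to $\tal$.
\end{itemize}

For $\xi\in\Xi$, define the {\em Demazure module\,} and its
{\em extremal character\,} by
$$
D_\xi=U(\fI)\,\CC[z]\,v_\xi\subset L,\qquad
\chi_\xi=\sum_{\eta\in\Xi,\ v_\eta\in D_\xi}X_\eta .
$$
The module $D_\xi$ is the sum of its weight spaces, and its
$z$-degrees are bounded below. Since $D_{[\mu,k]}=z^kD_\mu$, one has
$\chi_{[\mu,k]}=q^k\chi_\mu$.

Now $\fI=z\fn^-[z]\oplus\fb[z]$, and $\fb[z]$ preserves $\CC[z]v_\la$.
By the PBW theorem, $D_\la=U(z\fn^-[z])\,\CC[z]v_\la$. Each factor
from $\fn^-$ carries at least one $z$, so
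\begin{equation}\label{rees}
D_\la=\bigoplus_{k\ge0}F_k\,z^k,\qquad
\chi_\la=\frac1{1-q}\sum_{\mu\in W(\la)}q^{d_\mu}X_\mu .
\end{equation}

\subsection{\bf One reflection}
\begin{lemma}\label{STEP}
If $\xi\in\Xi$, $0\le i\le n$ and $(\xi,\al_i)\ge0$, then
$\chi_{s_i(\xi)}=\TT_i(\chi_\xi)$.
\end{lemma}
{\it Proof.}
By (c), the spaces $\CC[z]v_\xi$ and $\CC[z]v_{s_i(\xi)}$ generate the
same $\fp_i$-module $M$, and $f_iv_{s_i(\xi)}=0$. The two PBW
decompositions $U(\fp_i)=U(\fI)\,\CC[f_i]=\CC[f_i]\,U(\fI)$ give
$$
D_{s_i(\xi)}=M=\sum_{k\ge0}f_i^{\,k}D_\xi .
$$
Take $\eta\in\Xi$ with $(\eta,\al_i)\ge0$. By (c), only the term $k=0$
of this sum can contribute to the weight $\eta$. Also by (c), the
$\fp_i$-module $M$ contains both $v_\eta$ and $v_{s_i(\eta)}$ or
neither. So the coefficients of $X_\eta$ and of $X_{s_i(\eta)}$ in
$\chi_{s_i(\xi)}$ both equal the coefficient of $X_\eta$ in
$\chi_\xi$. This is the rule (\ref{Tdef}).
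\sq

\subsection{\bf The correspondence}
\begin{theorem}\label{MAIN}
For every reduced irreducible root system and every $\la\in P_+$,
$$
\E^\dag_{-\la}=\sum_{\mu\in W(\la)}q^{-d_\mu}\,X_{-\mu}.
$$
Thus the coefficient of $X_{-w(\la)}$ is a pure power $q^{-e(\la,w)}$,
and
$$
e(\la,w)=d(\la,w)\quad\text{for all } w\in W.
$$
\end{theorem}
{\it Proof.}
Let $\xi_p=s_{i_p}\cdots s_{i_1}(\la)$ for $0\le p\le l$. By
Lemma \ref{TRANS}(i), one has
$(\xi_{p-1},\al_{i_p})=(\la,\al^p)\ge0$. So Lemma \ref{STEP} applies
at every step, and
$$
\TT_a(\chi_\la)=\chi_{a(\la)}=q^{-(a,\la)}\chi_\la .
$$
By (\ref{rees}), the sum $\sum_\mu q^{d_\mu}X_\mu$ solves
(\ref{eigen}). Its coefficient of $X_\la$ is $1$. By Lemma \ref{RANK}
and Proposition \ref{DAG}, it equals $(\E^\dag_{-\la})^\ast$.
\sq

In particular, the {\em dag-degree\,} $e(\la,w)$ is nonnegative and
vanishes only for $w(\la)=\la$, because $F_0=\CC v_\la$.

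\subsection{\bf The twisted setting}\label{SEC:TW}
Suppose that $R$ is not simply-laced, and let $r\in\{2,3\}$ be the
value of $r_\al$ for long $\al$. We recall the realization of the
twisted system $\tR$ from \cite[Sections 7.9 and 8.3]{Kac}.
For $R=B_n,C_n,F_4,G_2$, let $\dot\fg=\dot\fn^-\oplus\dot\fb$ be of
type $D_{n+1},A_{2n-1},E_6,D_4$ respectively. Its diagram automorphism
of order $r$ has eigenspaces $\dot\fg_k$, $k\in\Z/r\Z$. Here
$\dot\fg_0=\fg$, and the other eigenspaces are irreducible
$\fg$-modules whose nonzero weights are the short roots. The simple
roots and fundamental weights of $\dot\fg$ restrict on $\fh$ to those
of $\fg$. The twisted loop algebra $\bigoplus_{k\in\Z}\dot\fg_kz^k$
has real roots $\tR$, and (a) holds for it with
$\fI=\fb\oplus\bigoplus_{k>0}\dot\fg_kz^k$.

Lift each $\om_i$ to a fundamental weight of $\dot\fg$, and extend
this additively to a map $\la\mapsto\dot\la$. Let $V$ be the
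irreducible $\dot\fg$-module of highest weight $\dot\la$. Its
$\fh$-weights lie in $\la-Q_+$, their multiplicities are
$W$-invariant, and $\la$ has multiplicity one. So (b) holds for
$L=V[z,z^{-1}]$.

For $1\le j\le r$, assign degree $j$ to
$\fn^-_j=\dot\fn^-\cap\dot\fg_j$. Let $F_k\subset V$ be spanned by the
vectors $x_1\cdots x_sv_\la$ with factors from these spaces and total
degree at most $k$. Define $d(\la,w)$ by this filtration.

\begin{theorem}\label{TWIST}
With this definition, Theorem \ref{MAIN} holds in the twisted setting.
\end{theorem}
{\it Proof.}
The algebra $\fI$ is the direct sum of the subalgebras
$\bigoplus_{k>0}(\dot\fn^-\cap\dot\fg_k)z^k$ and $\fI\cap\dot\fb[z]$,
and the latter preserves $\CC[z]v_\la$. This gives (\ref{rees}).
The proofs of Lemma \ref{STEP} and Theorem \ref{MAIN} use nothing
about $L$ beyond (a), (b) and (\ref{rees}).
\sq

\section{\sc Formulas for the degrees}\label{SEC:FORM}
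Both settings are allowed in this section. In the untwisted one,
read $r=1$, $\dot\fg=\fg$, $\dot\la=\la$ and $\fn_1^-=\fn^-$.

\subsection{\bf Additivity}
The next statement combines Theorems 3.2 and 5.3(ii) of \cite{CF}.
Its proof is the valuation form of the argument of Vinberg used there
for the PBW-degrees.

\begin{proposition}\label{ADD}
The degree $e(\la,w)=d(\la,w)$ is additive in $\la\in P_+$. That is,
$e(\la,w)=(\gamma_w,\la)$ for
$\gamma_w=\sum_{i=1}^n e(\om_i,w)\,\al_i^\vee$.
\end{proposition}
{\it Proof.}
For $x\in\dot\fn^-$, let $\Delta_\la(x)$ be the coefficient of
$v_{w(\la)}$ in $\exp(x)v_\la$. This is a polynomial in $x$; give the
coordinates on $\fn_j^-$ degree $j$. The coefficients of $\exp(x)$ are
nonzero multiples of the symmetrized products of basis vectors. By the
PBW theorem, those of degree at most $k$ span $F_k$ when applied to
$v_\la$. Since $F_k$ is $\fh$-stable, $d(\la,w)$ is the lowest degree
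of a monomial in $\Delta_\la$.

Embed $V_{\dot\la+\dot\la'}$ in $V_{\dot\la}\otimes V_{\dot\la'}$.
The space of weight $w(\la+\la')$ in the tensor product is the line
through $v_{w(\la)}\otimes v_{w(\la')}$, and $\exp(x)$ acts
diagonally. So $\Delta_{\la+\la'}$ is a nonzero multiple of
$\Delta_\la\Delta_{\la'}$, and the lowest degrees add.
\sq

\subsection{\bf Degrees as distances}
Make the orbit $W(\la)$ into a graph. Whenever $\al\in R$ and
$s_\al(\mu)\ne\mu$, join $\mu$ and $s_\al(\mu)$ by an edge of length
$r_\al\,|(\mu,\al^\vee)|$.

\begin{proposition}\label{DIST}
The degree $e(\la,w)=d(\la,w)$ is the distance from $\la$ to $w(\la)$
in this graph.
\end{proposition}
{\it Proof.}
Let $m=(\mu,\al^\vee)>0$. The root vector of weight $[-\al,r_\al]$
lies in $\fI$. By (c), its $m$-th power takes $v_{[\mu,k]}$ to a
nonzero vector of weight $[s_\al(\mu),k+mr_\al]$. So
$d_{s_\al(\mu)}\le d_\mu+mr_\al$ by (\ref{rees}), and the degree is at
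most the distance.

For the converse, we rewrite $\TT_a$ in the manner of
\cite[Section 3.2]{CF}. Define $\TT_\tal$ for any $\tal\in\tR$ by
(\ref{Tdef}) with $\al_i,s_i$ replaced by $\tal,s_\tal$. The relations
$\TT_i=s_i\TT_i$ and $u\TT_\tal u^{-1}=\TT_{u(\tal)}$ for $u\in\tW$
give
$$
\TT_a=a\,\TT_{\al^l}\cdots\TT_{\al^1}
=\TT_{a(\al^l)}\cdots\TT_{a(\al^1)}\,a .
$$
Therefore
$$
\sum_{\mu}q^{d_\mu}X_\mu=q^{(a,\la)}\TT_a(X_\la)=
\TT_{a(\al^l)}\cdots\TT_{a(\al^1)}(X_\la).
$$
Each root $a(\al^p)$ is negative, so by Lemma \ref{TRANS}(i) it equals
$[\al,-k]$ with $\al\in R_+$ and $k\ge r_\al$. The only new monomial
that its operator can produce from $X_\mu$ is
$q^{k(\mu,\al^\vee)}X_{s_\al(\mu)}$ with $(\mu,\al^\vee)>0$. The power
of $q$ gained is at least the length of the edge traversed. So the
degree is at least the distance.
\sq

\subsection{\bf The classical types}\label{SEC:CLASS}
We use the coordinates $\vep_j$ of \cite{Bo} and write
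$w(\vep_j)=\operatorname{sgn}(w_j)\,\vep_{|w_j|}$. Set
$$
N_i=\#\{j\le i\,:\,w_j>i\ \text{ or }\ w_j<0\}.
$$
Let $\kappa_i=1$ if $N_i$ is odd and $|w_j|\le i$ for all $j\le i$,
and $\kappa_i=0$ otherwise. For $D_n$, let $N'$ be the number of
coordinates in which $w(\om_{n-1})$ differs from
$\om_{n-1}=\frac12(1,\ldots,1,-1)$. The superscript $\nu$ marks the
twisted setting.

\begin{theorem}\label{CLASS}
For the classical root systems and all $\la\in P_+$, one has
$e(\la,w)=d(\la,w)=\sum_{i=1}^n g_i\,(\la,\al_i^\vee)$, where
\begin{align*}
A_n,\,C_n:\quad &g_i=N_i;\\
B_n^\nu:\quad &g_i=2N_i\ \ (i<n),\qquad g_n=N_n;\\
C_n^\nu:\quad &g_i=N_i+\kappa_i;\\
B_n:\quad &g_i=N_i+\kappa_i\ \ (i<n),\qquad g_n=\lceil N_n/2\rceil;\\
D_n:\quad &g_i=N_i+\kappa_i\ \ (i\le n-2),\quad
g_{n-1}=N'/2,\quad g_n=N_n/2.
\end{align*}
\end{theorem}
{\it Proof.}
By Propositions \ref{ADD} and \ref{DIST}, we must show that $g_i$ is
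the distance from $\om_i$ to $\mu=w(\om_i)$.

For a spin weight, all coordinates are $\pm\frac12$, and $N_n$ or $N'$
signs must be reversed. The edges are the reversals of any two signs,
of length $1$ (length $2$ for $B_n^\nu$), and for $B_n,B_n^\nu$ also
the reversals of any one sign, of length $1$. The formulas follow.

In all other cases $\om_i=\vep_1+\cdots+\vep_i$. Call the first $i$
coordinates the {\em head\,} and the others the {\em tail}. Let the
head of $\mu$ contain $p$ zeros and $m$ entries $-1$. Then the tail
has $p$ nonzero entries, $N_i=p+m$, and $\|\om_i-\mu\|=2N_i$ in the
$\ell^1$-norm. Also, $\kappa_i=1$ exactly when $p=0$ and $m$ is odd.

An edge either comes from a root $\vep_j\pm\vep_k$ or is a
{\em flip\,} of one sign. For $A_n,C_n,D_n$, the edge from $\mu'$ to
$\mu''$ has length $\frac12\|\mu'-\mu''\|$, and flips occur only for
$C_n$. The graphs for $B_n$ and $C_n^\nu$ are obtained from that for
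$C_n$ by doubling the lengths of the flips. For $B_n^\nu$ all lengths
are doubled, so this case follows from $C_n$ and we set it aside.
In particular, the distance is at least $N_i$.

Each of the following edges decreases $p+m$ by its length:
\begin{enumerate}
\item $(-1,0)\mapsto(0,1)$ within the head, of length $1$;
\item $(0,\pm1)\mapsto(1,0)$, with the first entry in the head and the
second in the tail, of length $1$;
\item $(-1,-1)\mapsto(1,1)$ within the head, of length $2$.
\end{enumerate}
If $p>0$, use (1) $m$ times and then (2) $p$ times. If $p=0$, use (3)
as long as possible. (For $A_n$ there are no negative entries, and
only (2) is needed.) When $\kappa_i=0$, this is a path of length $N_i$
to $\om_i$. When $\kappa_i=1$, a single $-1$ remains after a path of
length $N_i-1$. Flipping it costs $1$ for $C_n$ and $2$ for
$B_n,C_n^\nu$. For $D_n$, it costs $2$ to move it to the tail and then
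apply (2).

It remains to exclude a path of length $N_i$ for $B_n,C_n^\nu,D_n$
when $\kappa_i=1$. Such a path has no flips, and every coordinate is
monotone along it. Since $p=0$, the tail stays zero, so the head never
contains a zero. Each edge then reverses exactly two signs, which is
impossible for odd $m$.
\sq

These are the formulas of \cite[Theorem 6.1(i)]{CF}, with one
correction. For $B_n,C_n^\nu,D_n$, the lists in Sections 4.5 and 6.1
of the version cited omit the summand $\kappa_i$ when $N_i=1$ and
$1<i<n$. This summand is needed. For example, take $B_3$ and
$w=(1,-2,3)$. Then $\om_2-w(\om_2)=2\vep_2$ is not a root, so the
degree cannot be $1$. The value $2$ also agrees with
\cite[Lemma 4.1]{CF}.

\subsection{\bf Type \texorpdfstring{$G_2$}{G2}}
The orbits of $\om_1$ and $\om_2$ are the hexagons of short and of
long roots. Any two vertices of a hexagon are joined by an edge. For
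the angles $60^\circ,120^\circ,180^\circ$, the difference of two short
roots is a short root, a long root, or twice a short root. The
difference of two long roots is a long root, three times a short root,
or twice a long root. So the edges have lengths $1,r,2$ in $W(\om_1)$
and $r,3,2r$ in $W(\om_2)$, where $r=1$ or $3$ according to the
setting. Proposition \ref{DIST} gives the following degrees.
\medskip

\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
angle between $\om_i$ and $w(\om_i)$
& $0^\circ$ & $60^\circ$ & $120^\circ$ & $180^\circ$\\
\hline\hline
$i=1$, untwisted & 0 & 1 & 1 & 2\\ \hline
$i=2$, untwisted & 0 & 1 & 2 & 2\\ \hline
$i=1$, twisted   & 0 & 1 & 2 & 2\\ \hline
$i=2$, twisted   & 0 & 3 & 3 & 6\\ \hline
\end{tabular}
\end{center}
\medskip

They agree with the dag-degrees tabulated in \cite[Section 6.2]{CF},
and Proposition \ref{ADD} extends them to all $\la\in P_+$.

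\section{\sc Beyond the extremal weights}
Nothing is claimed here about the full conjecture of \cite{CO}; see
also \cite[Section 7.3]{CF}. Lemma \ref{STEP} works because an
extremal weight is an end of every root string through it. At other
weights the terms $f_i^{\,k}D_\xi$ with $k>0$ can contribute. Moreover,
the full conjecture concerns affine Demazure modules that are in
general larger than $V_\la$.

\begin{thebibliography}{LRVW}

\bibitem[BBDF]{BBDF}
T.~Backhaus, L.~Bossinger, C.~Desczyk, G.~Fourier,
{\em The degree of the Hilbert--Poincar\'e polynomial of PBW-graded
modules}, arXiv:1408.0901.

\bibitem[BGG]{BGG}
I.~Bernstein, I.~Gelfand, S.~Gelfand,
{\em Schubert cells and cohomology of the spaces $G/P$},
Russian Math. Surveys {\bf 28} (1973), no.~3, 1--26.

\bibitem[Bo]{Bo}
N.~Bourbaki,
{\em Groupes et alg\`ebres de Lie}, Ch. 4--6, Hermann, Paris, 1968.

\bibitem[Ch]{Ch}
I.~Cherednik,
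{\em Double affine Hecke algebras},
London Math. Soc. Lecture Note Ser. {\bf 319},
Cambridge Univ. Press, 2005.

\bibitem[CF]{CF}
I.~Cherednik, E.~Feigin,
{\em Extremal part of the PBW-filtration and $E$-polynomials},
arXiv:1306.3146. Published as {\em Extremal part of the PBW-filtration
and nonsymmetric Macdonald polynomials},
Adv. Math. {\bf 282} (2015), 220--264.

\bibitem[CO]{CO}
I.~Cherednik, D.~Orr,
{\em Nonsymmetric difference Whittaker functions},
Math. Z. {\bf 279} (2015), 879--938.

\bibitem[FM1]{FM1}
E.~Feigin, I.~Makedonskyi,
{\em Nonsymmetric Macdonald polynomials and PBW filtration: towards
the proof of the Cherednik--Orr conjecture},
J. Combin. Theory Ser. A {\bf 135} (2015), 60--84.

\bibitem[FM2]{FM2}
E.~Feigin, I.~Makedonskyi,
{\em Generalized Weyl modules, alcove paths and Macdonald
polynomials}, Selecta Math. (N.S.) {\bf 23} (2017), 2863--2897.

\bibitem[FM3]{FM3}
E.~Feigin, I.~Makedonskyi,
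{\em Generalized Weyl modules for twisted current algebras},
arXiv:1606.05219.

\bibitem[Kac]{Kac}
V.~Kac,
{\em Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge Univ. Press, 1990.

\bibitem[Kat]{Kat}
S.~Kato,
{\em Demazure character formula for semi-infinite flag varieties},
Math. Ann. {\bf 371} (2018); arXiv:1605.04953.

\bibitem[LRVW]{LRVW}
J.~Louren\c{c}o, T.~Richarz, E.~Viehmann, T.~Wedhorn,
{\em Moduli descriptions of v-sheaf local models}, arXiv:2610.17878.

\bibitem[Ma]{Ma}
I.~Macdonald,
{\em Affine Hecke algebras and orthogonal polynomials},
Cambridge Tracts in Math. {\bf 157}, Cambridge Univ. Press, 2003.

\bibitem[NNS]{NNS}
S.~Naito, F.~Nomoto, D.~Sagaki,
{\em Specialization of nonsymmetric Macdonald polynomials at
$t=\infty$ and Demazure submodules of level-zero extremal weight
modules}, arXiv:1511.07005.

\bibitem[NS]{NS}
S.~Naito, D.~Sagaki,
{\em Demazure submodules of level-zero extremal weight modules and
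specializations of Macdonald polynomials}, arXiv:1404.2436.

\bibitem[OS]{OS}
D.~Orr, M.~Shimozono,
{\em Specializations of nonsymmetric Macdonald--Koornwinder
polynomials}, arXiv:1310.0279.

\end{thebibliography}

\end{document}
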